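# Hash, Sort, Average: A Short Proof of Private Universal Symmetric Norm Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman, Manning, Wu and Zhou showed that one differentially private summary of a data stream, computed in $\tilde O(M^2)$ space, approximates every symmetric norm whose maximum modulus of concentration is at most $M$. We give a short proof of this theorem from standard tools. The algorithm hashes the coordinates into groups, sorts the CountSketch estimates in each group, and releases a noisy average of the sorted lists. The proof uses no level sets and no earlier theorem on sketching symmetric norms. It also gives pure differential privacy and a wider range of parameters.

## 1. Introduction

A stream of $m\ge1$ items from $[n]$ defines a frequency vector $x\in\mathbb Z_{\ge0}^n$ with $\|x\|_1=m$. Two streams are *neighbors* if they have the same length and differ in one position. An algorithm $\mathcal A$ is *$(\varepsilon,\delta)$-differentially private* [DMNS06] if $\Pr[\mathcal A(\sigma)\in E]\le e^\varepsilon\Pr[\mathcal A(\sigma')\in E]+\delta$ for all neighbors $\sigma,\sigma'$ and all sets $E$ of outputs.

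A norm $L$ on $\mathbb R^n$ is *symmetric* if it is invariant under permutations and sign changes of the coordinates. Let $S^{j-1}$ be the Euclidean unit sphere in the first $j$ coordinates, with its uniform measure. The *maximum modulus of concentration* of $L$ is
$$\operatorname{mmc}(L)=\max_{j\le n}\ \frac{\max_{\theta\in S^{j-1}}L(\theta)}{\operatorname{median}_{\theta\in S^{j-1}}L(\theta)}.$$

### Previous results

Błasiok, Braverman, Chestnut, Krauthgamer and Yang [BBCKY17] introduced this parameter. Without privacy, they showed that one sketch of size $M^2\operatorname{poly}(\alpha^{-1}\log n)$ gives a $(1+\alpha)$-approximation to every symmetric norm with $\operatorname{mmc}(L)\le M$. Braverman, Manning, Wu and Zhou gave the private version.

**Theorem A** (main theorem of [BMWZ23]). *Let $M>1$, $m=\operatorname{poly}(n)$ and $\varepsilon,\alpha=\tilde\Omega((M^2/m)^{1/30})$. There is an $(\varepsilon,\delta)$-differentially private streaming algorithm from whose output, with probability at least $1-\delta$, one can compute a $(1+\alpha)$-approximation to $L(x)$ for any symmetric norm with $\operatorname{mmc}(L)\le M$. It uses $M^2\operatorname{poly}(1/\alpha,1/\varepsilon,\log n,\log(1/\delta))$ bits.*

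To our knowledge, theirs is the only previous proof. It splits the frequencies into high, medium and low level sets, gives a separate mechanism for each class, and analyzes these in twelve lemmas. It combines them using a private partitioning step, random level boundaries and independent repetitions. It also imports five lemmas on important and contributing levels from [BBCKY17].

The general privatization methods of [BGMZ23, Tět22, GTZ26] concern a single statistic, rather than a summary that serves infinitely many norms. Recent non-private sketches for top-$k$ statistics [LNW26] again use level sets.

### What is new

We prove the following statement with one mechanism and two lemmas.

**Theorem 1.** *Let $M\ge1$, $\alpha,\varepsilon\in(0,1]$ and $\delta\in(0,1)$. Let $\lambda$ be the least even integer that is at least $3\log_2(3n/\delta)$. There is a one-pass $(\varepsilon,0)$-differentially private algorithm that uses $O(M^2\lambda^{11}\alpha^{-7}\varepsilon^{-1}\log 2m)$ bits and outputs $O(\lambda^2/\alpha^2)$ integers describing a vector $y\in\mathbb R^n$. If*
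$$m\ \ge\ c\,M^2\lambda^{10}\alpha^{-8}\varepsilon^{-2},\tag{1}$$
*where $c$ is an absolute constant, then with probability at least $1-\delta$,*
$$L(x)/(1+\alpha)\ \le\ L(y)\ \le\ (1+\alpha)L(x)$$
*holds simultaneously for all symmetric norms $L$ with $\operatorname{mmc}(L)\le M$.*

Theorem 1 implies Theorem A. Indeed, $\alpha^8\varepsilon^2\ge\min(\alpha,\varepsilon)^{30}$, so (1) holds whenever $\alpha,\varepsilon\ge(c\lambda^{10}M^2/m)^{1/30}$. Here $\tilde\Omega$ hides a power of $\log(n/\delta)$. Some dependence on $\delta$ is unavoidable, as explained in Section 5. The same calculation shows that the exponent $1/30$ can be improved to $1/10$.

**The idea.** We estimate the frequency at each *rank*, instead of counting the coordinates at each *frequency*. If the coordinates are split at random into $g$ groups, the $r$-th largest entry of a group has rank about $rg$ in $x$. So all groups estimate the same order statistic. Each stream item touches only one group, so the average over $k$ groups has sensitivity $2/k$. This is small enough that even frequencies equal to $1$ survive the noise, and no case analysis by frequency is needed.

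**Credit for ingredients.** Running CountSketch on subsampled coordinates is due to Indyk and Woodruff [IW05]. Aggregating over disjoint groups is the sample-and-aggregate idea of [NRS07], applied here to coordinates. Adding noise to a sorted histogram appears in [HRMS10], and the Lipschitz property of CountSketch is used in [BMWZ23]. Top-$k$ sums are used to study general symmetric norms in [ANNRW17]. Lemma 2(a) below is a form of the flat-vector comparison in [BBCKY17, Lemmas 3.12 and 3.14], which we prove directly.

## 2. Standard tools

Write $v_1^*\ge v_2^*\ge\cdots$ for the sorted absolute values of the entries of $v$, padded with zeros. Order statistics are Lipschitz:
$$|u_r^*-v_r^*|\le\|u-v\|_\infty .\tag{2}$$
The same holds for the median. The choice of $\lambda$ ensures that
$$\lambda\ge4,\qquad 1+\log_2n\le\lambda,\qquad 2ne^{-\lambda/2}<\tfrac12,\qquad 27n^32^{-\lambda}\le\delta .$$

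**(T1) Ky Fan dominance** [Bha97, Chapter IV]. If $\sum_{i\le k}u_i^*\le\sum_{i\le k}v_i^*$ for all $k$, then $L(u)\le L(v)$ for every symmetric norm $L$. In particular, $L$ is monotone in the absolute values of the coordinates.

**(T2) Spherical caps** [Bal97, Lemma 2.2; Tko12]. For $\theta$ uniform on $S^{j-1}$ and $t\ge0$, we have $\Pr[|\theta_1|>t]\le2e^{-jt^2/2}$.

**(T3) Limited independence** [BR94]. Let $X$ be a sum of $\lambda$-wise independent $[0,1]$-valued variables, with $\lambda\ge4$ even and $\mathbb EX=\mu$. Then for $A>0$,
$$\Pr[|X-\mu|\ge A]\le8\big((\lambda\mu+\lambda^2)/A^2\big)^{\lambda/2}.$$
This is at most $8\cdot2^{-\lambda}$ when $A^2\ge4\lambda(\mu+\lambda)$.

**(T4) CountSketch** [CCF04]. A CountSketch of $z\in\mathbb Z^n$ with parameter $B$ has $\lambda+1$ independent rows of $32B$ counters. Each row multiplies the coordinates by pairwise independent random signs and adds them to counters chosen by an independent universal hash function. The estimate $\hat z_j$ is the median, over the rows, of $j$'s sign times $j$'s counter. With probability at least $1-n2^{-\lambda}$,
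$$\|\hat z-z\|_\infty^2\le\frac1B\sum_{k>B}(z_k^*)^2.\tag{3}$$

To check the constants, fix $j$ and a row. The probability that $j$ shares its counter with another of the $B$ largest coordinates is at most $1/32$. By Chebyshev's inequality, the squared contribution of the remaining coordinates exceeds the right side of (3) with probability at most $1/32$. So the median fails with probability at most $2^{\lambda+1}16^{-(\lambda+1)/2}<2^{-\lambda}$. Now take a union bound over $j$.

## 3. The algorithm

Set
$$\eta=\frac\alpha6,\qquad s=\Big\lceil\frac{200\lambda}{\eta^2}\Big\rceil,\qquad B=\Big\lceil\frac{2M^2s\lambda^4}{\eta^2}\Big\rceil,\qquad b=\Big\lceil\frac{2s\lambda}{\varepsilon}\Big\rceil,\qquad R=\Big\lceil\frac{b\lambda^2}{\eta}\Big\rceil .$$
Choose a $\lambda$-wise independent uniform hash function $h:[n]\to\{0,\dots,2^{\lambda}-1\}$, for example a random polynomial of degree less than $\lambda$ over $\mathbb F_{2^\lambda}$. For each $g\in\{1,2,4,\dots\}$ with $g\le n$, do the following.

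1. **Hash.** Partition $[n]$ into $g$ groups according to $h(j)\bmod g$, and keep the first $k_g=\min(g,R)$ groups. For each kept group $G$, maintain an independent CountSketch of $x^G$, the vector that equals $x$ on $G$ and is zero elsewhere.

2. **Sort and add.** At the end of the stream, compute
$$S_{g,r}=\sum_{G\text{ kept}}(\hat x^G)^*_r\qquad(r=1,\dots,s).$$

3. **Release.** Output $C_{g,r}$, the value $S_{g,r}+\nu_{g,r}$ clipped to $[0,m]$. The $\nu_{g,r}$ are independent discrete Laplace variables [GRS09], with $\Pr[\nu=k]\propto(1+1/b)^{-|k|}$ for $k\in\mathbb Z$.

Also output $m$. Every counter for $G$ has absolute value at most $\|x^G\|_1$, so $S_{g,r}\in[0,m]$. Hence $|C_{g,r}-S_{g,r}|\le|\nu_{g,r}|$.

**Decoding.** Let $d=\min(m,n)$. To each rank $i\le d$ associate the least $g\in\{1,2,4,\dots\}$ with $i\le sg$, and put $r=\lceil i/g\rceil$. Then $g\le n$ and $r\le s$. Define
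$$y_i=C_{g,r}/k_g\quad(i\le d),\qquad y_i=0\quad(i>d).$$
A query $L$ is answered by $L(y)$. As in [BBCKY17], the norm is evaluated through access to the coordinates of $y$, which is never written out.

### Privacy

Fix all hash functions and signs. Adding or removing one stream item affects at most one group for each $g$, and changes each counter of that group by at most $1$. Medians and order statistics are Lipschitz, so each $S_{g,r}$ changes by at most $1$. Between neighboring streams it therefore changes by at most $2$.

There are at most $s\lambda$ integers $S_{g,r}$. So the probability of any value of the vector $S+\nu$ changes by a factor of at most $(1+1/b)^{2s\lambda}\le e^\varepsilon$. Clipping is post-processing, and neighbors have the same $m$. Averaging over the hash functions and signs proves $(\varepsilon,0)$-differential privacy.

### Space

We have
$$s=O(\lambda\alpha^{-2}),\qquad B=O(M^2\lambda^5\alpha^{-4}),\qquad R=O(\lambda^4\alpha^{-3}\varepsilon^{-1}).\tag{4}$$
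There are at most $\lambda R$ sketches, each with $O(\lambda B)$ counters of $O(\log2m)$ bits. This gives the stated bound, which also covers the hash seeds.

Steps 2 and 3 fit in the same space. Step 2 scans $j=1,\dots,n$ for each group and retains the $s$ largest values $|\hat x^G_j|$. To sample $\nu$, count heads before the first tail of a coin with heads probability $b/(b+1)$, attach a random sign, and restart on "$-0$". Stopping the count at $m$ does not change the clipped output.

## 4. Accuracy

For the analysis, relabel the coordinates so that $x_1\ge\dots\ge x_n$, and put $x_j=0$ for $j>n$. Relabeling preserves the independence properties of the hash functions. Since $x$ is integral, it is supported on $[d]$.

We will show that $y_i$ equals $x_i$ up to a small error in rank and a small error in value. To describe the error in rank, put $i^\pm=i\pm\lfloor\eta i\rfloor$ and define $\overline x,\underline x\in\mathbb R^n$ by
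$$\overline x_i=x_{i^-},\quad\underline x_i=x_{i^+}\quad(i\le d),\qquad\overline x_i=\underline x_i=0\quad(i>d).$$
The error in value will be a small multiple of the number $w_i$ in the next lemma. Let $\mathbf 1_i$ be the indicator vector of $[i]$.

**Lemma 2.** *Let $L$ be a symmetric norm with $\operatorname{mmc}(L)\le M$, and put $w_i=L(x)/L(\mathbf 1_i)$ for $i\in[n]$. Then:*

- *(a) $x_j^2\le w_j^2\le\lambda M^2\,(i/j)\,w_i^2$ for $i\le j\le n$;*
- *(b) $w_i^2\ge\max\{1,\ m/(\lambda M^2i)\}$ for $i\le d$;*
- *(c) $L(w)\le\lambda L(x)$;*
- *(d) $L(\overline x)\le L(x)/(1-\eta)$ and $L(\underline x)\ge(1-\eta)L(x)$.*

*Proof.* By monotonicity of $L$, the sequence $w$ is nonincreasing.

(a) Since $x\ge x_j\mathbf 1_j$ entrywise, we have $x_j\le w_j$. By (T2), a random $\theta\in S^{j-1}$ satisfies $\|\theta\|_\infty\le\sqrt{\lambda/j}$ with probability at least $1-2je^{-\lambda/2}>1/2$. So the median of $L$ on $S^{j-1}$ is at most $\sqrt{\lambda/j}\,L(\mathbf 1_j)$. The vector $\mathbf 1_i/\sqrt i$ lies on $S^{j-1}$, so
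$$L(\mathbf 1_i)/\sqrt i\le M\sqrt{\lambda/j}\,L(\mathbf 1_j).$$
This rearranges to the second inequality.

(b) The top-$k$ sums of $x$ dominate those of $(m/d)\mathbf 1_d$. By (T1), $w_i\ge w_d\ge m/d\ge1$. By (a), $\lambda M^2\,i\,w_i^2\ge d\,w_d^2\ge m^2/d\ge m$.

(c) Split $[n]$ into at most $\lambda$ blocks $[2^k,2^{k+1})\cap[n]$. On such a block, $w$ has at most $2^k$ entries, each at most $w_{2^k}$. So its restriction to the block has norm at most $w_{2^k}L(\mathbf 1_{2^k})=L(x)$. Sum over the blocks.

(d) For $v\ge0$ and $t>0$, let $N_v(t)$ be the number of entries of $v$ that exceed $t$. Fix $t$ and put $N=N_x(t)\le d$. If $\overline x_i>t$, then $(1-\eta)i\le i^-\le N$. If $i\le N-\lfloor\eta N\rfloor$, then $i^+\le N$, so $\underline x_i>t$. Hence
$$N_{\overline x}(t)\le N_x(t)/(1-\eta),\qquad N_{\underline x}(t)\ge(1-\eta)N_x(t).$$
Since $\sum_{i\le k}v_i^*=\int_0^\infty\min\{k,N_v(t)\}\,dt$, the same inequalities hold for all top-$k$ sums. Apply (T1). ∎

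The next lemma collects the random events we need. None of them refers to a norm, so one summary will serve all norms at once.

**Lemma 3.** *With probability at least $1-\delta$, the following hold for every rank $i\le d$, with its associated $g$ and $r$, and for every group $G$ kept for this $g$:*

- *(i) $\underline x_i\le(x^G)_r^*\le\overline x_i$;*
- *(ii) $\sum_{j\in G}\min\{1,i/j\}\le2s\lambda$;*
- *(iii) inequality (3) holds for $z=x^G$;*
- *(iv) $|\nu_{g,r}|\le b\lambda$.*

*Proof.* Fix $i$ and the residue that defines $G$. The events $j\in G$ are $\lambda$-wise independent, each of probability $1/g$.

(i) If $g=1$, then $(x^G)^*_r=x_i$ and there is nothing to prove. Otherwise $sg/2<i\le sg$, and in particular $\eta i\ge1$. The upper bound can fail only if $|G\cap[i^-]|\ge r\ge i/g$. The lower bound can fail only if $i^+\le n$ and $|G\cap[i^+]|\le r-1<i/g$. In either case, a count with mean $i^\pm/g\le2s$ deviates from its mean by at least
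$$\lfloor\eta i\rfloor/g\ \ge\ \eta i/(2g)\ \ge\ \eta s/4 .$$
We have $(\eta s/4)^2\ge12\lambda s\ge4\lambda(2s+\lambda)$. By (T3), (i) fails with probability at most $16\cdot2^{-\lambda}$.

(ii) The sum has mean at most $(i/g)(1+\ln n)\le s\lambda$. By (T3) with $A=s\lambda$, (ii) fails with probability at most $8\cdot2^{-\lambda}$.

(iii) Condition on $h$. By (T4), this fails with probability at most $n2^{-\lambda}$.

(iv) This fails with probability at most $2(1+1/b)^{-b\lambda}\le2\cdot2^{-\lambda}$.

There are at most $n^2$ pairs $(i,G)$. The total failure probability is at most $n^2(26+n)2^{-\lambda}\le27n^32^{-\lambda}\le\delta$. ∎

**Proof of Theorem 1.** Privacy and space were proved in Section 3. By (4), we can choose $c$ so that (1) implies $m\ge\lambda M^2sR^2$. Assume the events of Lemma 3, and let $L$ be any symmetric norm with $\operatorname{mmc}(L)\le M$. Fix $i\le d$, with its associated $g$ and $r$.

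*Sketching error.* By (ii), a kept group $G$ contains at most $2s\lambda\le B$ elements of $[i]$. So (iii), Lemma 2(a) and (ii) give
$$\|\hat x^G-x^G\|_\infty^2\ \le\ \frac1B\sum_{j\in G,\ j>i}x_j^2\ \le\ \frac{\lambda M^2w_i^2\cdot2s\lambda}{B}\ \le\ \Big(\frac{\eta w_i}\lambda\Big)^2 .$$
By (2) and (i), every $(\hat x^G)_r^*$ lies within $\eta w_i/\lambda$ of the interval $[\underline x_i,\overline x_i]$. So does their average $S_{g,r}/k_g$.

*Noise.* Lemma 2(b) gives $w_i\ge1$ and $w_i^2\ge sR^2/i\ge R^2/g$. Thus $w_i\ge\max\{1,R/g\}=R/k_g$. By (iv),
$$\Big|y_i-\frac{S_{g,r}}{k_g}\Big|\ \le\ \frac{b\lambda}{k_g}\ \le\ \frac\eta\lambda\cdot\frac R{k_g}\ \le\ \frac{\eta w_i}\lambda .$$

Together these show that, entrywise,
$$0\le y\le\overline x+\frac{2\eta}\lambda w\qquad\text{and}\qquad0\le\underline x\le y+\frac{2\eta}\lambda w .$$
Monotonicity, the triangle inequality and Lemma 2(c,d) now give
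$$(1-3\eta)L(x)\ \le\ L(y)\ \le\ \Big(\frac1{1-\eta}+2\eta\Big)L(x).$$
Since $\eta=\alpha/6$ and $\alpha\le1$, the left factor is at least $1/(1+\alpha)$ and the right factor is at most $1+\alpha$. ∎

## 5. Remarks

**Deletions.** The sketch is linear, so it also handles streams of $m$ updates of the form $x_j\leftarrow x_j\pm1$, with the same privacy and space. Decode with $d=n$, and define $\overline x,\underline x$ from $|x|$. Only Lemma 2(b) changes: it holds with $\|x\|_1$ in place of $m$, provided $\|x\|_1\ge n$. So the accuracy guarantee holds whenever $\|x\|_1\ge\max\{n,\lambda M^2sR^2\}$.

**The non-private theorem.** Lemma 2(b) and hypothesis (1) are used only to absorb the noise. Omitting the noise and taking $R=1$ and $d=n$ therefore reproves the universal upper bound of [BBCKY17], with deletions and with no lower bound on the stream length.

**The dependence on $\delta$.** Any two streams of length $m$ are joined by a chain of at most $m$ single changes. Suppose no answer is correct for both of them. An $(\varepsilon,\delta)$-private algorithm with failure probability $\delta$ must then satisfy $1-\delta\le(m+1)e^{\varepsilon m}\delta$, which is false as $\delta\to0$. So the factor hidden by $\tilde\Omega$ in Theorem A has to depend on $\delta$. In the basic setting of [BMWZ23], where $n\le m$ and $\delta=1/\operatorname{poly}(m)$, our $\lambda$ is $O(\log m)$.
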